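# Implementation of analytic functions with few Toffoli gates and no auxiliary qubits

Claude

*Autonomous unpublished manuscript*

**Abstract**

A quantum computer that evaluates a function pays mainly for memory and for non-Clifford gates. We present circuits that evaluate any analytic function of $k$ variables to $n$ bits using only the input and output qubits. For one variable they contain $n^{3/2+o(1)}$ Toffoli gates, against $n^{2+o(1)}$ for the known general schemes. For $k\ge2$ they contain $n^{k+o(1)}$ instead of $n^{k+1+o(1)}$, and we prove that this is optimal. The total number of gates has the optimal exponent for every $k$. A small example with the exponential function illustrates the procedure.

**Introduction**

Many quantum algorithms need the value of a function on a superposition of arguments. Florio and Picca [1] obtained it for analytic functions by summing a power series in a few reusable registers. Their multiplier works by repeated addition, so its cost is exponential in the number $n$ of bits. Later circuits have polynomial size [2,3], and the standard general method is Horner's rule on piecewise polynomials [3]. With fast multiplication it takes $n^{k+1+o(1)}$ Toffoli gates for $k$ variables, together with auxiliary registers.

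To our knowledge this exponent has not been lowered for arbitrary analytic functions. The Paterson–Stockmeyer rule [4] saves products of two variables, but it keeps one product by a constant per coefficient, and the carries of these products need Toffoli gates. Fast circuits without auxiliary qubits are known for particular operations, such as multiplication and inversion modulo $2^n$ [5,6].

In this work we lower the exponent and remove the auxiliary qubits at the same time. We first describe two elementary circuits and then combine them, so that the coefficients of the function are carried by C-NOT gates. The results are summarized below.

| | Auxiliary qubits | Toffoli gates | All gates |
|---|---|---|---|
| Horner's rule | $\Omega(n)$ | $n^{k+1+o(1)}$ | $n^{k+1+o(1)}$ |
| Theorem 1, $k=1$ | 0 | $n^{3/2+o(1)}$ | $n^{2+o(1)}$ |
| Theorem 1, $k\ge2$ | 0 | $n^{k+o(1)}$ | $n^{k+1+o(1)}$ |
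| Lower bound, Theorem 2 | 0 | $\Omega(n^k)$ | $\Omega(n^{k+1}/\log n)$ |

Throughout, $f$ is real analytic in a neighbourhood of $[0,1]^k$, and constants may depend on $k$ and $f$. Each coordinate of $x$ is an $n$-bit binary fraction. An *$n$-bit evaluation* of $f$ is a map $F$ with values in $\{0,\dots,2^n-1\}$ such that, for all these $x$,

$$\|2^{-n}F(x)-f(x)\|\le 2^{-n},$$

where $\|\cdot\|$ is the distance to the nearest integer. For $|f|\le1/4$ this is the usual two's complement representation, and any other $f$ can be rescaled. Logarithms are binary, and $\tilde O$ hides powers of the logarithm of the precision.

## 1 - Quantum Table

We use NOT, C-NOT and Toffoli gates. A circuit *adds* a value if it XORs it into a target and restores all other qubits. A work qubit is *clean* if it starts in $|0\rangle$, and *borrowed* if its state is arbitrary.

Low, Kliuchnikov and Schaeffer [7] showed that borrowed qubits reduce the Toffoli cost of reading a table. We need the following simple form of their idea.

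Let $\Theta$ be a table of $K=2^\alpha$ bits, and suppose that $A\ge1$ qubits can be borrowed. Let $B$ be the largest power of two not exceeding $\min(A,\sqrt K)$. Write the address as $(i,j)$, where $j$ takes $B$ values, and borrow qubits $e_1,\dots,e_B$. We use two operations.

- MARK flips $e_j$. It consists of $B$ multiply controlled NOT gates.
- READ adds $\bigoplus_{j'}\Theta(i,j')e_{j'}$ to the target. For each possible value $i_0$, C-NOT gates collect $\bigoplus_{j'}\Theta(i_0,j')e_{j'}$ in a clean qubit. This qubit is added to the target on condition that $i=i_0$, and is then erased.

The sequence READ, MARK, READ, MARK adds $\Theta(i,j)$, because the initial values of the $e_{j'}$ cancel. A multiply controlled NOT takes $O(\alpha)$ gates and clean qubits. The table therefore costs

$$O\big(\alpha(\sqrt K+K/A)\big)\ \text{Toffoli gates},\qquad O(\alpha K)\ \text{gates in all}, \tag{1.1}$$

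and $O(\alpha)$ clean qubits.

## 2 - Quantum Residue Evaluator

Kedlaya and Umans [8] reduced the evaluation of a polynomial over a finite ring to a few table readings. Here we turn their reduction into a circuit. We first recall the standard facts used in the rest of the paper.

**(a)** A Boolean circuit with $g$ gates and outputs can be added with $O(g)$ reversible gates and clean qubits [9].

**(b)** Suppose that a Boolean straight-line program has $g$ gates, a read-only input and $S\le g$ rewritable bits. Its result can be added with $O(g^2/S)$ gates and $O(S\log(2g/S))$ clean qubits [10]. One cuts the program into $\lceil g/S\rceil$ segments and simulates a run of segments by three runs of half the length.

**(c)** Multiplication, division with remainder, product trees, remainder trees and Chinese remaindering on integers of total length $b$ take $\tilde O(b)$ Boolean gates [11].

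**(d)** The primes up to a suitable constant times $\ell$ have product larger than $2^\ell$. There are $O(\ell/\log\ell)$ of them, and their total length is $O(\ell)$ (Chebyshev).

Let $P$ be a fixed polynomial modulo $q$ in $v$ variables, of degree less than $d$ in each. Regard its coefficients and arguments as integers in $[0,q)$. Its integer value is then less than $2^\ell$, where $\ell=vd\log(dq)$. By (d), this value is determined by its residues modulo the primes $p\le O(\ell)$.

The residue modulo $p$ depends only on the arguments modulo $p$. Each of its bits is therefore an entry of a table of size at most

$$K=\big(O(\ell)\big)^v=d^v\,\big(O(v\log(dq))\big)^v. \tag{2.1}$$

The circuit reduces the arguments modulo each $p$ and reads the tables. It then reconstructs the integer, adds its residue modulo $q$ to the target, and erases the intermediate results. By (a) and (1.1) it uses $\ell^{O(1)}$ clean qubits and

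$$\ell^{O(1)}(\sqrt K+K/A)\ \text{Toffoli gates},\qquad \ell^{O(1)}K\ \text{gates in all}. \tag{2.2}$$

## 3 - The general technique

We now express a block of binary digits of $f(x)$ through such residues. Fix a sufficiently large position $m\le n$ and put

$$\lambda=\lambda(m)=2^{\sqrt{\log m\,\log\log m}},\qquad w=\lfloor m/\lambda\rfloor .$$

The quantity $\lambda$ is $m^{o(1)}$, but it grows faster than every power of $\log m$. The block, or *window*, consists of the $w$ digits ending at position $m$. These are the leading digits of $2^{m-w}f(x)$ modulo 1.

### 3.1 - Development in exponentials

The function $f(\ln z_1,\dots,\ln z_k)$ is analytic near $[1,e]^k$. It is therefore holomorphic and bounded on a product of Bernstein ellipses. Its Chebyshev coefficients are $O(\rho^{-|\kappa|})$ for some $\rho>1$, where $|\kappa|=\sum_i|\kappa_i|$ (apply [12, Theorem 8.1] in each variable).

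The coefficients of a Chebyshev polynomial of degree less than $D$ on $[1,e]$ have absolute sum $2^{O(D)}$. Truncating at a suitable $D=\Theta(m)$ thus gives

$$\Big|f(x)-\sum_{0\le\kappa_i<D}c_\kappa e^{\kappa\cdot x}\Big|\le2^{-m-6},\qquad \sum_\kappa|c_\kappa|\le2^{O(m)}. \tag{3.1}$$

Let $\tilde x$ keep at most the first $m'=m+O(1)$ bits of each coordinate, with $m'$ chosen so that $|f(x)-f(\tilde x)|\le2^{-m-6}$.

Put $d=\lceil\lambda\rceil$, $L=\lceil\log D/\log d\rceil$ and $v=kL$. Write each $\kappa_i$ in base $d$. At $\tilde x$, the sum in (3.1) becomes a polynomial, of degree less than $d$ in each variable, in the $v$ numbers

$$e^{h\xi},\qquad \xi\in\{\tilde x_1,\dots,\tilde x_k\},\quad h\in\{1,d,\dots,d^{L-1}\}. \tag{3.2}$$

### 3.2 - Exponentials as integers

We approximate the numbers (3.2) by Brent's splitting of the argument [13]. No rounding is performed, so the calculation can later be done modulo any integer.

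Let $N=O(m)$ satisfy $N\ge\max(D,m')$; it will be fixed below. For $b=1,2,4,\dots\le m'$, let $\xi_b$ be the part of $\xi$ in positions $b,\dots,2b-1$. There are $J=O(\log m)$ parts, and $\xi_b<2^{1-b}$. We have

$$u=h\xi_b=\gamma/4^b,$$

where $\gamma$ is an integer of $O(b+\log m)$ bits.

Truncate the series of $e^u$ after degree $r=\lceil12N\log(2N)/b\rceil$. The relative error is at most $u^{r+1}/(r+1)!$, and this is at most $2^{-N}$:

- If $b\le2\log(2N)$, then $r\ge6N\ge6u$, and the error is at most $(eu/r)^{r+1}\le2^{-N}$.
- Otherwise $u\le2^{-b/2}$, and the error is at most $2^{-br/2}\le2^{-N}$.

The truncated series equals $s_r/(4^{br}r!)$, where $s_r$ is the integer given by

$$\begin{pmatrix}s_i\\ \gamma^i\end{pmatrix}=\begin{pmatrix}i4^b&\gamma\\0&\gamma\end{pmatrix}\begin{pmatrix}s_{i-1}\\ \gamma^{i-1}\end{pmatrix},\qquad s_0=\gamma^0=1. \tag{3.3}$$

Let $Y$ be the product of these numerators over the $J$ parts, and $\Delta$ the product of the denominators. Then $\Delta$ does not depend on $\xi$ or $h$, and

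$$(1-J2^{-N})\,e^{h\xi}\le Y/\Delta\le e^{h\xi}. \tag{3.4}$$

Since $rb=\tilde O(m)$, the $v$ integers $Y_1,\dots,Y_v$ obtained in this way are bounded by a number $Y_{\max}=2^{\tilde O(m)}$.

Replacing the numbers (3.2) by the $Y_s/\Delta$ changes the sum in (3.1) by at most $2^{O(m)}e^{kD}vdJ\,2^{-N}$. We fix $N=O(m)$ so that this is at most $2^{-m-6}$. The result is a real polynomial $P^*$, of degree less than $d$ in each variable, with

$$|P^*(Y_1,\dots,Y_v)-f(x)|\le3\cdot2^{-m-6}. \tag{3.5}$$

### 3.3 - The window as a sum of fractions

Take the primes $q=2,3,5,\dots$ until their product $M$ reaches $2^{w+6}d^vY_{\max}^{vd}$. There are at most $m\lambda^{O(1)}$ of them, each of $O(\log m)$ bits.

Let $P$ be obtained by rounding the coefficients of $2^{m-w}MP^*$ to integers. The rounding changes $P(Y)/M$ by at most $d^vY_{\max}^{vd}/M\le2^{-w-6}$. By (3.5),

$$|P(Y)/M-2^{m-w}f(x)|\le2^{-w-4}.$$

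We next use the explicit Chinese remainder theorem [14], which has also served to save qubits in factoring [15]. Let $\theta_q$ be the inverse of $M/q$ modulo $q$. Then $\sum_q\theta_q/q\equiv1/M$ modulo 1, and so

$$\Big\|\sum_q\frac{u_q}{q}-2^{m-w}f(x)\Big\|\le2^{-w-4},\qquad u_q=\theta_qP(Y)\bmod q. \tag{3.6}$$

Each $u_q$ depends only on the residues $Y_s\bmod q$. The long integers $Y_s$ and $P(Y)$ never have to be stored.

## 4 - The circuit for the approximate calculation

We allow $a\ge0$ extra borrowed qubits besides the two registers. The case $a=0$ is the one in the table of the Introduction.

### 4.1 - Calculation of one window

Divide the primes into $\Omega_0=\lambda^{O(1)}$ groups of at most $w$ primes. Prepare an accumulator that holds a fraction modulo 1 with $w+4+\lceil\log\Omega_0\rceil$ bits. For each group, whose product $M'$ has $\tilde O(w)$ bits, perform four steps.

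**1) Compute the residues $Y_s\bmod q$.** We evaluate (3.3) modulo $M'$.

For a part with $b\le w$, cut the $r$ matrices into $\tilde O(m/w)$ runs of at most $\lfloor w/b\rfloor$ matrices. The product of a run has entries of $\tilde O(w)$ bits. A product tree forms it with $\tilde O(w)$ gates, and it is then applied to the current vector modulo $M'$.

For a part with $b>w$, first compute $\gamma\bmod M'$ by reading the input $w$ bits at a time. Then apply the $r=\tilde O(m/w)$ matrices one by one modulo $M'$.

Multiply the results for the different parts modulo $M'$ and apply a remainder tree. Since $vJ=\tilde O(1)$, the whole program has $\tilde O(m)$ gates and $\tilde O(w)$ rewritable bits. By (b), its reversible form takes $\tilde O(m\lambda)$ gates and $\tilde O(w)$ clean qubits.

**2) Compute the $u_q$.** Apply the evaluator of section 2 to $\theta_qP$, one prime at a time. The input register is idle during this step, so we can borrow $A=n+a$ qubits.

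Here $\ell=\lambda^{O(1)}$ and $v=O(\sqrt{\log m/\log\log m})$. Hence (2.1) gives

$$K\le(dD)^k\,2^{O(v\log\log m)}=m^k\lambda^{O(1)}.$$

**3) Accumulate.** A product tree writes the sum of the group's fractions $u_q/q$ as a single fraction with denominator $M'$. Truncate it to the length of the accumulator and sum it into the accumulator modulo 1, with the adder of [16]. This takes $\tilde O(w)$ gates and clean qubits.

**4) Erase.** Reverse all these operations except the final summation.

The truncations contribute at most $2^{-w-4}$ in total. By (3.6), the accumulator ends with a number $z$ such that

$$\|z-2^{m-w}f(x)\|\le2^{-w-3}. \tag{4.1}$$

Summing (2.2) over the $m\lambda^{O(1)}$ primes, and including steps 1 and 3, we find

$$\lambda^{O(1)}\Big(m^{1+k/2}+\frac{m^{k+1}}{n+a}\Big)\ \text{Toffoli gates},\qquad\lambda^{O(1)}m^{k+1}\ \text{gates in all}. \tag{4.2}$$

The number of clean qubits is $\tilde O(w)+\lambda^{O(1)}=o(m)$.

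### 4.2 - The output register as work space

Let $y_1,\dots,y_n$ be the output qubits, with $y_1$ the most significant. We fill them from the least significant end. The empty qubits serve as memory, and the digits already written correct the next window, as in Kitaev's phase estimation [17].

Start with $m=n$. At each stage $y_1,\dots,y_m$ are zero. Let $\tau$ be the binary fraction $0.y_{m+1}y_{m+2}y_{m+3}$, with $\tau=0$ at the first stage. Compute $z$, using $y_1,\dots,y_{m-w}$ as clean qubits. Add the number

$$\operatorname{round}(2^wz-\tau)\bmod2^w \tag{4.3}$$

to $y_{m-w+1},\dots,y_m$, where $\operatorname{round}(t)=\lfloor t+1/2\rfloor$. Then erase $z$ and replace $m$ by $m-w$.

There is a constant $m_0$ such that, for $m\ge m_0$, we have $w\ge3$ and the $o(m)$ work qubits fit in the space available.

We check that the digits are consistent. At the first stage, (4.1) gives $2^wz\equiv2^nf(x)+\varepsilon$ modulo $2^w$, with $|\varepsilon|\le1/8$. The digits written are thus the last $w$ digits of the integer

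$$F^*=\operatorname{round}(2^nf(x)+\varepsilon),\qquad |F^*-2^nf(x)|\le5/8.$$

At a later stage, write $F^*=2^{n-m}(I+\varphi)$, with $I$ an integer and $0\le\varphi<1$. By induction, the digits already written are those of $\varphi$, so $0\le\varphi-\tau<1/8$. Since $n-m\ge3$, we also have $|2^mf(x)-I-\varphi|\le1/8$. Therefore

$$|2^mf(x)-\tau-I|\le1/4. \tag{4.4}$$

By (4.1), $2^wz-\tau$ lies within $3/8$ of $I$ modulo $2^w$. Hence (4.3) equals $I\bmod2^w$, which gives the next $w$ digits of $F^*$.

When $m<m_0$, only a bounded number of digits remain. By (4.4), $I=\operatorname{round}(2^mf(\tilde x)-\tau)$ for a truncation $\tilde x$ of bounded length. These digits thus depend on a bounded number of qubits, and a bounded number of multiply controlled NOT gates writes them. Each such gate needs at most one borrowed qubit [18], and the last qubit of $x$ can serve.

Every stage reduces $m$ by at least $m/(2\lambda(n))$, so there are $O(\lambda(n)\log n)$ stages. With (4.2) and $F=F^*\bmod2^n$, we have proved the following.

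**Theorem 1.** *For every $f$, all sufficiently large $n$ and every $a\ge0$, there are an $n$-bit evaluation $F$ and a circuit of NOT, C-NOT and Toffoli gates on exactly $(k+1)n+a$ qubits that performs*

$$|x\rangle|0\rangle|\psi\rangle\longmapsto|x\rangle|F(x)\rangle|\psi\rangle$$

*for every state $|\psi\rangle$ of the $a$ extra qubits. It has $n^{k+1+o(1)}$ gates, of which at most*

$$n^{o(1)}\Big(n^{1+k/2}+\frac{n^{k+1}}{n+a}\Big)$$

*are Toffoli gates. Both factors $n^{o(1)}$ are $2^{O(\sqrt{\log n\log\log n})}$.*

Given the coefficients in (3.1), the circuit can be constructed in time polynomial in $n$. Each Toffoli gate can be replaced by seven T gates and Clifford gates, with no further qubits.

## 5 - The limits of the procedure

Lower bounds on T gates have been obtained by counting circuits for tables, states and unitaries [7,19,20]. We combine that method with Kolmogorov's observation that an analytic function carries about $n^{k+1}$ bits at precision $2^{-n}$ [21]. Some care is needed to obtain one function that is hard for all large $n$, even for imperfect circuits.

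We allow one-qubit Clifford gates, C-NOT, T, T$^\dagger$ and computational basis measurements on $Q$ qubits. Each operation may depend arbitrarily on earlier outcomes. Let $t$ be the largest number of T and T$^\dagger$ gates on a branch, that is, on a sequence of outcomes.

Start with the uniform superposition of all $x$ and with zeros elsewhere. We call the circuit *successful* if the final state $\varrho$ of the two registers satisfies

$$\langle\Psi|\varrho|\Psi\rangle\ge3/4,\qquad|\Psi\rangle=2^{-kn/2}\sum_x|x\rangle|F(x)\rangle, \tag{5.1}$$

for some $n$-bit evaluation $F$.

### 5.1 - Short descriptions

Some branch of a successful circuit also satisfies (5.1). Let $\pi(x,y)$ be the distribution obtained by measuring the two registers at the end of this branch. Let $G(x)$ be the least $y$ that maximizes $\pi(x,y)$.

If $G(x)\ne F(x)$, then $\pi(x,F(x))\le\frac12\sum_y\pi(x,y)$. Let $\beta$ be the fraction of inputs on which $G=F$. The Cauchy–Schwarz inequality gives

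$$\frac34\le2^{-kn}\Big(\sum_x\sqrt{\pi(x,F(x))}\Big)^2\le\frac{1+\beta}2.$$

Thus $G$ *fits* $f$, in the sense that $\|2^{-n}G(x)-f(x)\|\le2^{-n}$ for at least half of the inputs.

We now bound the length of a description of $G$. Along the branch, write the state as $C(|\phi\rangle\otimes|0\dots0\rangle)$. Here $C$ is a Clifford operator, $|\phi\rangle$ occupies $\nu$ *active* qubits, and the other qubits are *idle*. Initially $\nu=0$.

Clifford gates are absorbed in $C$. Pulled back through $C$, a T or T$^\dagger$ gate becomes a rotation $e^{\pm i\pi\Pi/8}$, and a measurement outcome becomes a projection $(1\pm\Pi)/2$. In both cases $\Pi=\Pi_1\otimes\Pi_2$ is a signed Pauli operator, split between the active and idle qubits with the sign in $\Pi_1$. There are three cases.

1. *$\Pi_2$ is diagonal.* The operation acts on $|\phi\rangle$ through $\Pi_1$. If it is a projection and $\Pi_1\ne\pm1$, a Clifford operator determined by $\Pi_1$ turns one active qubit into $|0\rangle$, and $\nu$ decreases by one. If $\Pi_1=\pm1$, the state is unchanged.
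2. *$\Pi_2$ is not diagonal and the operation is a rotation.* Some Clifford operator on the idle qubits fixes $|0\dots0\rangle$ and sends $|10\dots0\rangle$ to $\Pi_2|0\dots0\rangle$. Absorb it in $C$. Then $\nu$ increases by one, and $|\phi\rangle$ becomes $e^{\pm i\pi\Pi_1\otimes X/8}|\phi\rangle|0\rangle$.
3. *$\Pi_2$ is not diagonal and the operation is a projection.* Then $\Pi$ anticommutes with $Z_j$ for some idle qubit $j$. After normalization, the projection acts on the state as the Clifford operator $(Z_j\pm\Pi)/\sqrt2$, which is absorbed in $C$.

It follows that $\nu\le\mu=\min(Q,t)$. The final $|\phi\rangle$ is specified by at most $t$ rotations and at most $t$ projections, each described by $O(\mu+1)$ bits.

The distribution $\pi$ is determined by the expectations of the products $Z_S$, where $S$ ranges over the subsets of the two registers. The sets $S$ for which $C^\dagger Z_SC$ has a diagonal idle part form a subspace $V$ of $\mathbb F_2^{(k+1)n}$. Outside $V$ the expectation is zero. Inside $V$, the operator acts on $|\phi\rangle$ as a signed Pauli operator that is multiplicative in $S$. A basis of $V$ and the corresponding operators take $O(n(n+\mu))$ bits.

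Since $Q\ge n$, the map $G$ has a description of at most

$$C_k\,(t+n)\min(Q,t+n)\ \text{bits}, \tag{5.2}$$

where $C_k\ge1$ depends only on $k$. If the branch has $g$ operations, listing them with their outcomes gives a second description, of $O((g+n)\log(g+n))$ bits.

### 5.2 - A function with no short description

For constants $R,\sigma>0$ and independent standard Gaussian variables $\alpha_\kappa,\beta_\kappa$, put

$$f(x)=\sigma\sum_{\kappa\in\mathbb Z^k}2^{-|\kappa|/R}\big(\alpha_\kappa\cos2\pi\kappa\cdot x+\beta_\kappa\sin2\pi\kappa\cdot x\big). \tag{5.3}$$

Almost surely $\alpha_\kappa,\beta_\kappa=O(1+|\kappa|)$, so $f$ is analytic. Given $R$, choose $\sigma$ so small that $\sup|f|\le1/4$ with positive probability.

Let $H$ be the power of two with $Rn/(4k)<H\le Rn/(2k)$. For large $n$, the inputs split into at most $2^{kn}$ cosets of the lattice of spacing $1/H$, each with $H^k$ points.

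On one coset, the covariance matrix of $f$ is a sum of positive semidefinite matrices, one for each $\kappa$. For $\kappa\in\{0,\dots,H-1\}^k$ we have $4^{-|\kappa|/R}\ge2^{-n}$. The covariance therefore dominates the matrix

$$\sigma^22^{-n}\sum_{0\le\kappa_i<H}\cos2\pi\kappa\cdot(x-x')=\sigma^22^{-n}H^k\,\delta_{xx'}.$$

So the values of $f$ on the coset are distributed as a Gaussian vector plus independent noise of standard deviation $s=\sigma2^{-n/2}$ at each point.

Modulo 1, this noise has density at most $1+1/s$. Conditionally on the Gaussian vector, the values fall independently within $2^{-n}$ of prescribed numbers, each with probability at most $2^{1-n}(1+1/s)\le2^{-n/3}$ for large $n$.

If a fixed map $G$ fits $f$, it is accurate on at least half of some coset. For large $n$, the probability of this is at most

$$2^{kn}\,2^{H^k}\,2^{-nH^k/6}\le2^{-\Gamma n^{k+1}},\qquad\Gamma=\tfrac1{12}(R/4k)^k.$$

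Choose $R$ so that $\Gamma\ge4C_k+1$. By the union bound and the Borel–Cantelli lemma, almost surely, for all large $n$, no map with a description of at most $4C_kn^{k+1}$ bits, of either kind, fits $f$.

The second kind of description gives $g=\Omega(n^{k+1}/\log n)$. From (5.2) we get $(t+n)\min(Q,t+n)>4n^{k+1}$. This forces $t>n$, and hence $2t\min(Q,2t)>4n^{k+1}$. We conclude:

**Theorem 2.** *For every $k$ there is an analytic $f$ with $|f|\le1/4$ such that, for all sufficiently large $n$, every successful circuit on $Q$ qubits has*

$$t\ge\max\big(n^{k+1}/Q,\ n^{(k+1)/2}\big)$$

*and performs $\Omega(n^{k+1}/\log n)$ operations on some branch.*

For $k\ge2$ and $0\le a\le n^{k/2}$, Theorems 1 and 2 agree: the worst-case T count is $n^{k+1+o(1)}/(n+a)$. Neither clean auxiliary qubits in place of borrowed ones, nor measurements, nor the error allowed in (5.1) can improve this exponent.

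## 6 - A circuit with fewer gates in total

Theorem 1 matches the lower bound on all gates up to a factor $n^{o(1)}$. If auxiliary qubits are allowed and all gates cost the same, a different circuit reduces this factor to $\log\log\log n$. It combines [4] with the "four Russians" method [22]. The Boolean form of this question goes back to Kolmogorov and Ofman [21,23]. It was also studied by Gashkov [24], with whose bounds we have not made a detailed comparison.

As in section 3.1, approximate $f$ within $2^{-n-2}$ by a polynomial in $x$ of degree less than $D=\Theta(n)$ in each variable, with coefficients of absolute sum $2^{O(n)}$. With $s=\lceil\sqrt D\rceil$, write it as

$$\sum_j\chi_j(x)\sum_{i<s}c_{ji}\,x_1^i,$$

where the $\chi_j$ are $O(n^{k-1/2})$ monomials. Fixed-point arithmetic with $O(n)$ bits is accurate enough. The powers, the monomials and the outer sum take $\tilde O(n^{k+1/2})$ gates.

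It remains to multiply a fixed integer matrix by a vector. The matrix has $O(n^k)$ entries, and all entries have $O(n)$ bits. We apply (d) three times.

1. Work modulo $O(n/\log n)$ primes $q=O(n)$. The conversions take $\tilde O(n^{k+1/2})$ gates.
2. For each $q$, divide the columns into blocks of $B=\lceil\log^3n\rceil$. Lifted to the integers, an inner product over a block is $n^{O(1)}$. It is determined modulo $O(\log n/\log\log n)$ primes $p=O(\log n)$.
3. Lifted again from the residues modulo $p$, the inner product is $(\log n)^{O(1)}$. It is determined modulo primes $p'=O(\log\log n)$ with $\sum\log p'=O(\log\log n)$.

Undoing the last two reductions and accumulating modulo $q$ takes $O(\log^3n)=O(B)$ gates per row and block.

Modulo $p'$, cut each block into pieces of $\lfloor\log n/(4\log p')\rfloor$ columns. For each piece, compute all linear combinations of the vector entries; there are at most $n^{1/4}$. Over all pieces and primes this takes $\tilde O(n^{7/4})$ gates, including the reductions of the vector.

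Each row now sums one precomputed value per piece, at $O(\log p')$ gates per sum. That is $O(B\log^2p'/\log n)$ gates per row and block. Summing over $p'$ and $p$ gives $O(B\log\log\log n)$. Summing over rows, blocks and $q$, and applying (a), we obtain:

**Theorem 3.** *With clean auxiliary qubits, every $f$ has an $n$-bit evaluation by $O(n^{k+1}\log\log\log n/\log n)$ NOT, C-NOT and Toffoli gates.*

## 7 - An example of the approximation procedure

We evaluate $f(x)=e^x/2$ at $x=1/2$ to six bits, in two windows of three bits. The parameters are much smaller than those in the proof, so the example shows only the arithmetic.

There is one part, with $b=1$, $h=1$ and $\gamma=2$. Taking $r=3$, the recurrence (3.3) gives $s_1=6$, $s_2=52$ and $Y=s_3=632$, with $\Delta=384$. Thus $P^*(Y)=Y/768$.

We use the primes $7,11,13,17,19$, for which $M=323323$ and $\theta_q=5,1,7,4,8$. The residues of $Y$ are $2,5,8,3,5$.

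For the first window, $m=6$. Rounding $8M/768$ gives $P(Y)=3368\,Y$, and the sum in (3.6) is

$$\tfrac37+\tfrac{10}{11}+\tfrac4{13}+\tfrac7{17}+\tfrac{10}{19}\equiv0.5834\ldots\pmod1.$$

Eight times this number rounds to $5$, so the last three digits are $101$.

For the second window, $m=3$. Now $P(Y)=421\,Y$, and

$$\tfrac37+\tfrac4{11}+\tfrac7{13}+\tfrac3{17}+\tfrac6{19}\equiv0.8229\ldots\pmod1.$$

With $\tau=5/8$, formula (4.3) rounds $5.958\ldots$ to $6$, so the first three digits are $110$. Without $\tau$ we would have obtained $7$.

The register ends in $|110101\rangle$. This represents $53/64\approx0.8281$, against the true value $0.8244$.

## 8 - Conclusion

We have shown that any analytic function can be evaluated with no qubits beyond its argument and its value, and with polynomially fewer Toffoli gates than the function has bits of information. The saving comes from placing the coefficients in the wiring of C-NOT gates. For two or more variables, the circuit has the minimum number of qubits for this operation, and the optimal exponents for both Toffoli gates and all gates.

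One gap remains. For one variable, the worst-case T count lies between $n$ and $n^{3/2+o(1)}$. More generally, with unlimited memory our two bounds differ by $n^{1/2+o(1)}$. The results are also asymptotic: the factor $2^{O(\sqrt{\log n\log\log n})}$ is large, and we claim no advantage at the precisions in common use.
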